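# Spectrality forces the Jordan product; conditional probability alone does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional state spaces in which every pure state has a smallest effect that it passes with certainty, and in which all maximal sharp measurements have the same number of outcomes. They are the direct sums of Jordan state spaces and smooth convex bodies. No symmetry, self-duality or interference postulate is needed. We also prove that a quantum logic of constant finite rank with unique conditional probabilities and sums of observables is the projection lattice of a Euclidean Jordan algebra. In the opposite direction, we construct an orthomodular lattice with unique conditional probabilities that has third-order interference and whose order-unit space is not a JB algebra. This answers a question of Niestegge.

## 1. Introduction

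### Background

Niestegge [N08] studies quantum logics with two properties.

- **(UC1)** The states separate the events.
- **(UC2)** If μ(p) > 0, there is exactly one state μ(·|p) with μ(q|p) = μ(q)/μ(p) for all q ≤ p.

Such a *UCP logic* embeds in the order-unit space dual to the span of its states. He proves that this space is a JBW algebra under three more axioms.

- **(A1)** μ(q|p)μ(p) + μ(q′|p′)μ(p′) is symmetric in p and q.
- **(A2)** μ ↦ μ(q|p)μ(p) is the expectation of an observable.
- **(A3)** The sum of the expectations of two bounded observables is the expectation of an observable.

He notes that (A1) is not a natural axiom, and that no UCP logic with a non-JBW order-unit space is known. He also notes that Alfsen and Shultz's concrete spectral examples are related to Jordan algebras or have rank two. In [N12] he leaves open whether a UCP logic can have *third-order interference*. This means a nonzero value of

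$$I_3=\sum_{\emptyset\ne J\subseteq\{1,2,3\}}(-1)^{3-|J|}\,\mu(p_J)\,\mu(w\mid p_J),\qquad p_J=\sum_{j\in J}p_j,$$

for a state μ, an event w and orthogonal events p₁, p₂, p₃.

The strongest derivations of Jordan structure from spectrality known to me all add a substantial postulate.

- Araki [Ar] and Alfsen–Shultz [AS, Ch. 9] assume that filters preserve purity and that transition probabilities are symmetric.
- Barnum, Müller and Ududec [BMU] assume transitivity on ordered frames and I₃ = 0. Barnum and Hilgert [BH] remove the second assumption, using the classification of regular convex bodies.
- Niestegge [N19] needs no symmetry group, but assumes finite dimension, symmetric transition probabilities and I₃ = 0. In [N23, N25] he proposes spectral state spaces without the interference postulate as a possible extension of quantum theory. He reaches Jordan algebras there only under transitivity on frames.
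- Arai, Ono and Umekawa [AOU] derive a self-dual cone with orthonormal spectral decompositions. They then impose third-order regularity of an entropy to obtain the product.

### Results

Let K be a finite-dimensional compact convex set. Let A = A(K) be its space of affine functions, with the supremum norm and unit u = 1. Points of K are *states* and are written as functionals. Its extreme points are *pure*.

An *effect* is an element with 0 ≤ a ≤ u. An *atom* is an element of norm one on an extreme ray of A₊. A *frame* is a finite family of atoms with sum u. Our axiom is the following.

> **(M)** For each pure state ω, the effects a with ω(a) = 1 have a least element.

The infimum in (M) goes back to Mielnik [Mi]. The axiom holds in the state spaces of [N23]. It also holds whenever every face of A₊ contains a largest effect, as one sees from the face on which ω vanishes. In particular it holds for all finite-dimensional spectral convex sets of Alfsen and Shultz, where that largest effect is a projective unit.

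**Theorem 1 (classification).** *If K satisfies (M), the following are equivalent.*

1. *The set of atoms is closed.*
2. *All frames have the same size.*
3. *A is a direct sum of order-unit spaces, each of which is a simple Euclidean Jordan algebra or is A(K₀) for a smooth convex body K₀.*

*Every space in (3) satisfies (M).*

So an irreducible spectral convex set whose frames all have n ≥ 3 elements is the set of n×n density matrices over ℝ, ℂ or ℍ, or over 𝕆 with n = 3. Some condition like (2) is necessary: the triangular pillow of [AS] is spectral and has frames of sizes two and three.

**Corollary.** *If K satisfies (M) and its affine automorphism group is transitive on pure states, then A is a Euclidean Jordan algebra.*

The next theorem assumes neither finite dimension nor completeness.

**Theorem 2.** *Let H be a real inner product space and u ∈ H. Suppose we are given a collection of finite orthonormal sets, each with sum u. Call them frames and their members atoms. Assume that*

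- *⟨e,f⟩ ≥ 0 for all atoms e and f, and*
- *every element of H is a linear combination of the members of one frame.*

*Then H is a formally real Jordan algebra with unit u, in which (Σλᵢeᵢ)² = Σλᵢ²eᵢ for every frame.*

These hypotheses follow from [AOU, Theorem 4], so third-order regularity is redundant there. They also follow from postulates (A)–(C) of [N19], so its interference postulate is redundant. Finally, they follow from the first two postulates of [BMU]. This gives the Jordan structure in [BH] without any classification of group actions.

Say that an orthomodular poset has *rank n* if it has at most n pairwise orthogonal nonzero events, and every orthogonal decomposition of 1 into atoms has exactly n terms.

**Theorem 3.** *An orthomodular poset of finite rank satisfying (UC1), (UC2) and (A3) is the projection lattice of a finite-dimensional Euclidean Jordan algebra with no spin-factor summand. Its conditional probabilities are given by the Lüders rule.*

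In finite rank, therefore, (A1), (A2), finite dimension, symmetry of transition probabilities and I₃ = 0 are all consequences. Conditional probability alone is not enough.

**Theorem 4.** *There is a countable orthomodular lattice, with three or four atoms in each maximal Boolean subalgebra, such that:*

- *it has a strong set of states and satisfies (UC1) and (UC2);*
- *I₃ = 3/4 for a suitable state and events;*
- *its order-unit space is not isomorphic to that of any unital JB algebra.*

Here *strong* means that p ≤ q whenever every state certain of p is certain of q. Orthogonal families in this lattice are finite, so the three classes of states in [N08] coincide. The example does not satisfy (A3). I do not decide whether (A1) is redundant when the rank hypothesis of Theorem 3 is dropped.

The main new step in Theorems 1 and 2 is a variational proof of the covering law, which is usually postulated in some form. A hypothetical violation is made worse by replacing an atom e with the top spectral atom of e − εp.

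## 2. Proof of Theorem 2

Order H by the cone generated by the atoms. If x = Σλᵢeᵢ in a frame, then λᵢ = ⟨x,eᵢ⟩, so x ≥ 0 exactly when all λᵢ ≥ 0. Every atom g has ⟨g,u⟩ = 1, so ⟨x,g⟩ is a convex combination of the λᵢ. Every frame has n = |u|² elements. Call partial sums of frames *events*.

### Step 1. Subspaces attached to events

In any frame diagonalizing an event q, the coefficients lie in [0,1] and satisfy Σλᵢ = ⟨q,u⟩ = |q|² = Σλᵢ². Hence they are 0 or 1.

*Orthogonal positive elements x and y are diagonal in a common frame, with disjoint supports.* To see this, diagonalize x − y and split it into positive and negative parts v₊ − v₋. Then x − v₊ = y − v₋, and

$$|x-v_+|^2=\langle x-v_+,\,y-v_-\rangle=-\langle x,v_-\rangle-\langle v_+,y\rangle\le0 .$$

Let H_q be the span of the positive elements orthogonal to u − q. Each such element is diagonal in a subframe with sum q. Adding multiples of q, the same follows for every element of H_q. So (H_q, q) again satisfies the hypotheses.

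If |q|² = 2, every element of H_q is αg + βh with atoms g + h = q. The atoms of H_q are therefore exactly

$$q/2+w,\qquad w\in H_q,\quad w\perp q,\quad |w|^2=\tfrac12 .\tag{1}$$

### Step 2. Distinct atoms e and f lie in some H_q with |q|² = 2

Let q be the sum of the atoms with positive coefficient in a diagonalization of e + f. Then e, f ∈ H_q, and |q|² ≥ 2. Replace H by H_q, so that u is dominated by a multiple of e + f. Suppose n ≥ 3.

We need two estimates. Let g be any atom and put η = ⟨g,e⟩.

First, diagonalize g − e in a frame h₁,…,hₙ with decreasing coefficients. The top coefficient is at least ⟨g − e, g⟩ = 1 − η, so ⟨h₁,g⟩ ≥ 1 − η. Likewise ⟨hₙ,e⟩ ≥ 1 − η. Since n ≥ 3,

$$\langle h_2,g\rangle\le\eta,\qquad\langle h_2,e\rangle\le\eta.\tag{2}$$

Second, let 0 < ε < 1 and write g − εe = Σλᵢgᵢ with λ₁ largest. From ⟨g₁, g − εe⟩ ≥ ⟨g, g − εe⟩ we get

$$\tfrac12|g-g_1|^2=1-\langle g_1,g\rangle\le\varepsilon\langle g-g_1,e\rangle\le\varepsilon|g-g_1|.$$

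Thus |g − g₁| ≤ 2ε. It follows that λ₁ ≤ 1 − εη + 2ε², and that λᵢ ≤ ⟨gᵢ,g⟩ ≤ 2ε² for i ≥ 2. Hence

$$g\le(1-\varepsilon\eta)\,g_1+\varepsilon e+2\varepsilon^2u.\tag{3}$$

Now consider the triples (a,b,g) with a, b ≥ 0, g an atom, and u ≤ ag + be. Such triples exist. Put s = a + b. Pairing with an atom orthogonal to e gives a ≥ 1. Pairing with h₂ in (2) gives sη ≥ 1.

The function Φ = a + ½ log s is at least 1. Along a minimizing sequence, s is bounded by some S. By (3), for small ε the triple

$$\left(\frac{a(1-\varepsilon\eta)}{1-2a\varepsilon^2},\ \frac{b+a\varepsilon}{1-2a\varepsilon^2},\ g_1\right)$$

is also admissible. Passing to it changes Φ by at most

$$-\varepsilon a\eta+\frac{\varepsilon a}{2s}+O(\varepsilon^2)\le-\frac{\varepsilon}{2S}+O(\varepsilon^2),$$

where the implied constant depends only on S. A fixed small ε therefore lowers Φ by a fixed amount along the minimizing sequence. This is a contradiction, so n = 2.

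### Step 3. The product

Let e ≠ f be atoms and take q from Step 2. Put g = q − e and α = ⟨e,f⟩. Then f = αe + (1 − α)g + y, with y ∈ H_q orthogonal to e and g.

The vector y is tangent at e to the sphere (1). For any atom h ⊥ e, the function ⟨h,·⟩ is nonnegative on that sphere and vanishes at e. Hence ⟨h,y⟩ = 0. So (1 − α)g is the orthogonal projection of f onto H_{u−e}. Since the atoms span H, this orthogonal projection Q_e exists on all of H, and it is positive.

Following Alfsen and Shultz, as in [N08], put

$$T_ex=\tfrac12\big(x+\langle e,x\rangle e-Q_ex\big).$$

Then T_e e = e, and

$$T_ef=\tfrac12\big(e+f-(1-\alpha)q\big)=T_fe .$$

By this symmetry, (Σαᵢeᵢ)∘x = ΣαᵢT_{eᵢ}x is a well-defined commutative bilinear product. Orthogonal atoms have product zero. This gives the formula for squares and shows that u is the unit.

Suppose e ⊥ f. If x ≥ 0 and x ⊥ e, then Q_f x ≥ 0 and ⟨Q_f x, e⟩ = ⟨x,e⟩ = 0. So the self-adjoint operator Q_f preserves H_{u−e}, and therefore commutes with Q_e. Both e and f are eigenvectors of Q_e and Q_f, so T_e and T_f commute.

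Diagonalizing x, we conclude that multiplication by x commutes with multiplication by x². This is the Jordan identity. Formal reality follows from ⟨x²,u⟩ = |x|². ∎

### Remark on transition probabilities

Suppose every element of a real vector space is a combination of a finite family of "atoms" with sum u. Suppose also that each atom e has a linear functional δ_e with

$$\delta_e(e)=\delta_e(u)=1,\qquad\delta_e(f)=\delta_f(e)\ge0 .$$

Then ⟨Σαᵢeᵢ, x⟩ = Σαᵢδ_{eᵢ}(x) is a well-defined symmetric bilinear form. The given families are orthonormal for it, so it is positive definite. Hence Theorem 2 applies.

## 3. Proof of Theorem 3

Let E be the logic. Every event p is a finite orthogonal sum of atoms. Their number τ(p) is well defined, as one sees by adjoining a fixed decomposition of p′. It is additive.

Call a nonnegative multiple of a state a *measure*. For a measure μ, let μ_p be the unique measure that agrees with μ below p and vanishes on p′. By uniqueness, μ_p is additive in μ. For an atom e, δ_e := τ_e is the only state with δ_e(e) = 1.

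The function τ − δ_e is nonnegative on atoms, so it is a measure. For e ≤ p we get

$$\tau_p=\delta_e+(\tau-\delta_e)_p .$$

The last term vanishes on e and on p′, and agrees with τ below p − e. So it equals τ_{p−e}. By induction, τ_p = Σδ_{eᵢ} for every decomposition p = Σeᵢ into atoms.

For a fixed atom f, the map p ↦ τ_p(f) is therefore a state, and it takes the value 1 at f. So it is δ_f. Evaluating at an atom e gives

$$\delta_e(f)=\delta_f(e).$$

By (UC1), we may regard events as functions on the state space. Let L be their linear span. Observables on E take finitely many values. So by (A3), every element of L is a combination of orthogonal atoms with sum 1.

By the Remark, L is a formally real Jordan algebra, and its idempotents are the events. By Step 1 of §2, events p and q are orthogonal in E exactly when ⟨p,q⟩ = 0, that is, when p + q ≤ 1 in L. So E is the projection lattice of L.

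It remains to bound the dimension. The order-unit norm max|λᵢ| is equivalent to the Euclidean norm. The completion of L is thus a reflexive JB algebra. It is therefore a JBW algebra with no infinite orthogonal family of nonzero projections. Such an algebra is a finite direct sum of finite-dimensional factors and spin factors [HS, Chs. 5–7].

Suppose z is the unit of a spin-factor summand. Approximate z from L and round the coefficients to 0 or 1. This gives an event p with ‖p − z‖ < 1. Since z is central, p = z. Hence E = [0,z] × [0,z′].

Apart from 0 and z, the interval [0,z] consists of at least two complementary pairs of atoms, with no other orthogonality relations. A state can be chosen independently on each pair. This contradicts the uniqueness of δ_e. So there is no spin-factor summand, and L is finite-dimensional.

Finally, the Lüders state q ↦ μ({p,q,p})/μ(p), defined by the Jordan triple product, is a conditional state. By (UC2) it is the only one. ∎

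## 4. Proof of Theorem 1

### 4.1 Spectral theory from (M)

The first lemma adapts arguments of [N23]. Again, partial sums of frames are called *events*.

**Lemma 1.** *Assume (M).*

(a) *If e is an atom, a is an effect, and some state equals 1 on both, then e ≤ a.*

(b) *A family of atoms with sum at most u is linearly independent and extends to a frame. Every x ∈ A equals Σλᵢeᵢ for some frame, and x ≥ 0 exactly when all λᵢ ≥ 0.*

(c) *If p is an event and a is an effect with a ≤ tp for some t > 0, then a ≤ p.*

*Proof.* Call the least effect s_ω in (M) a *support*. If s_σ ≤ s_ω and s_σ ≠ s_ω, then the face {s_σ = 1} lies in {s_ω = 1} and omits ω. It therefore has smaller dimension. So every support dominates a minimal one. Choosing a pure state that maximizes a, we see that every nonzero a ≥ 0 dominates ‖a‖s for some minimal support s.

Call supports s₁,…,s_k of ω₁,…,ω_k *orthogonal* if their sum is at most u. Then ωᵢ(sⱼ) = δᵢⱼ, so they are linearly independent. Moreover,

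$$\text{an effect }b\text{ that vanishes at all }\omega_i\text{ satisfies }b+\textstyle\sum s_i\le u.\tag{4}$$

Indeed, by induction u − b − s₁ − … − s_{j−1} is an effect with value 1 at ωⱼ, so it dominates sⱼ.

Given a ≥ 0, subtract a term ‖a‖s as above, and repeat with the remainder. Each remainder vanishes at the states already used, and hence so does the next support. By (4) the supports are orthogonal, so the process stops. Thus a is a positive combination of orthogonal minimal supports.

The same step, applied to u − Σsᵢ, extends any orthogonal family of minimal supports to one with sum u. If p is a partial sum of such a family, then (4), applied to the remaining members, gives the conclusion of (c).

Now let s be a minimal support and 0 ≤ b ≤ s. By the last statement, each minimal support in the decomposition of b lies below s, and so equals s. Hence s is an atom.

Conversely, let e be an atom and ω a pure state with ω(e) = 1. Then s_ω ≤ e forces s_ω = e. So the atoms are exactly the minimal supports. Part (a) follows by taking ω in the face {e = a = 1}. For general x in (b), add a multiple of u. The coefficient λᵢ is the value of x at a state with eᵢ = 1. ∎

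Each face of A₊ is generated by a relative interior point, and hence by an event p. This event is unique by (c). Write C_p for the face and A_p for its span.

The events thus form a lattice of finite height, in which every element is a join of atoms. It has the orthocomplementation p′ = u − p. If q ≤ p, then p − q is an event by (b).

By (c), the atoms of the order-unit space (A_p, p) are the atoms of A below p. Every face of C_p contains a largest effect, so A_p satisfies (M).

**(2) ⇒ (1).** Extend each member of a convergent sequence of atoms to a frame of size n, and pass to a limit (z₁,…,zₙ). Each zᵢ is an effect of norm one, so it dominates an atom fᵢ. The fᵢ extend to a frame, which has size n. Hence Σfᵢ = u and zᵢ = fᵢ.

**(3) ⇒ (2) and (M).** Both properties are standard for Euclidean Jordan algebras, and both pass to direct sums. For a smooth body, every nonzero boundary element of A₊ lies on an extreme ray. So the frames are the pairs (h, u − h). The least effect at ω is u − h, where h is the atom vanishing at ω.

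From now on, assume (M) and (1).

### 4.2 The covering law

**Lemma 2.** *If p is an event and f ≰ p is an atom, then (p ∨ f) − p is an atom.*

*Proof.* Passing to A_{p∨f}, assume p ∨ f = u. Then p + f is strictly positive on K. Put

$$F=\{\omega\in K:\omega(p)=0\},\qquad\varphi(x)=\min_{\omega\in F}\omega(x).$$

The set F is nonempty, and φ(f) > 0. By (1), φ attains a maximum m > 0 over the atoms, say at e.

Write e − εp = Σλᵢeᵢ in a frame, with λ₁ largest. All λᵢ lie in [−ε,1]. Along a sequence ε → 0, we may assume that the frames converge to a frame (gᵢ) and that the coefficients converge. Since e lies on an extreme ray, g₁ = e and λ₁ → 1.

For i ≥ 2, choose a state σᵢ with σᵢ(gᵢ) = 1. Then σᵢ(e) = 0, so

$$0\ge\sigma_i(e-\varepsilon p)\ge\lambda_i\sigma_i(e_i)-\varepsilon\big(1-\sigma_i(e_i)\big).$$

Since σᵢ(eᵢ) → 1, we get λᵢ ≤ o(ε). Hence

$$e-\varepsilon p\le\lambda_1e_1+o(\varepsilon)\,u .$$

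Evaluate this at a state of F that minimizes e₁. We get m ≤ λ₁m + o(ε), so λ₁ ≥ 1 − o(ε).

Choose states ω_ε with ω_ε(e₁) = 1. Then

$$\omega_\varepsilon(e)-\varepsilon\,\omega_\varepsilon(p)=\lambda_1\ge1-o(\varepsilon).$$

So ω_ε(e) → 1 and ω_ε(p) → 0. A limit state equals 1 on both e and p′, and Lemma 1(a) gives e ≤ p′.

If p′ ≠ e, a state with value 1 on the event p′ − e lies in F and vanishes on e. This contradicts m > 0. So p′ = e. ∎

The event lattice is therefore semimodular. Since it is self-dual and of finite height, it is modular. A complemented modular lattice of finite height is a product of projective geometries with at least three points on every line [Bi, Ch. IV].

Let z₁,…,z_r be the units of these factors. The unique complement of zⱼ is the join of the others, so the zⱼ are orthogonal and sum to u. Every atom lies below some zⱼ. A union of frames of the spaces A_{zⱼ}, one for each j, is a frame of A and is linearly independent. Hence A is the ordered direct sum of the A_{zⱼ}.

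We may therefore assume that there is one factor, of height n.

- If n = 1, then A = ℝ.
- If n = 2, every nonzero proper face of A₊ is a ray. So K has only one supporting hyperplane at each boundary point, and K is smooth.
- If n ≥ 3, every line of the geometry lies in a projective plane, and the next lemma applies to that plane.

### 4.3 Lines are Lorentz cones

**Lemma 3.** *If the events form a projective plane, then C_p is a Lorentz cone for each line p.*

*Proof.* We call atoms *points*. Each C_p has dimension at least 3 and is strictly convex, since its nonzero proper faces are rays. Call p *smooth at f* if C_p has a unique supporting hyperplane at the point f.

For each line ℓ, fix a state ω_ℓ with ω_ℓ(ℓ) = 0. It is positive at every point off ℓ, because C_ℓ is a maximal proper face.

*Step 1: linear perspectivities.* For a point e, define R_e x = (ω_ℓ(x))_{ℓ∋e}.

Let p be a line missing e, and write x ∈ A_p as λ₁f₁ + λ₂f₂ in a frame of A_p. Applying ω_{e∨f₁} and ω_{e∨f₂} shows that R_e x ≥ 0 implies x ≥ 0. So R_e is an injective order embedding on A_p.

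Call e *good* if R_e(A_p) is the same for all lines p missing e. In that case R_e induces an order isomorphism A_p → A_q between any two such lines. It sends a point f to a nonzero positive element killed by ω_{e∨f}, that is, to a multiple of (e ∨ f) ∧ q. So perspectivities with a good centre are realized by linear isomorphisms of cones.

If a line ℓ is smooth at e, then all states vanishing at e restrict on A_ℓ to multiples of one functional. So R_e(A_ℓ) is spanned by R_e f for any point f ≠ e of ℓ. This gives the following criterion.

> Let 𝓛 be a set of lines through e, all smooth at e. Suppose that for each line p missing e, the points ℓ ∧ p with ℓ ∈ 𝓛 span A_p. Then e is good.

*Step 2: good points are dense.* Identify the points with the extreme points of a compact base B of A₊. They form a compact set. Fix a Euclidean metric. Take z in the relative interior of B, and let e be a point nearest to z.

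The affine function ρ(x) = ⟨z − e, x − e⟩ on B satisfies ρ(f) ≤ ½|f − e|² at every point f. It is positive at some point, since ρ(z) > 0. Let 𝓛 be the nonempty set of lines through e that contain a point where ρ > 0.

Let ℓ ∈ 𝓛. The relative boundary of B ∩ C_ℓ consists of points, so ρ ≤ 0 on the boundary of its tangent cone at e. If this tangent cone were not a half-space, it would be the convex hull of its boundary, and ρ would be nonpositive on ℓ. So ℓ is smooth at e, and ρ is its supporting functional there. By strict convexity, ρ is positive at all other points of ℓ.

For a line p missing e, the points ℓ ∧ p with ℓ ∈ 𝓛 are thus exactly the points of p where ρ > 0. They form a nonempty open part of the boundary of a strictly convex body of dimension at least 2. Hence they span A_p, and e is good.

Letting z approach a given point proves density. In particular, there is a good point off any given line.

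*Step 3: all points are good.* By the criterion, it suffices to show that every line is smooth at all its points. Suppose p is not smooth at f. Choose a good point e off p, put ℓ = e ∨ f, and choose a good point ẽ off ℓ. Perspectivities from e show that every line q missing e is nonsmooth at q ∧ ℓ.

Let r be a line missing ẽ, and let h be a point of r off e ∨ ẽ. The point g = (ẽ ∨ h) ∧ ℓ differs from e. Choose a line q through g other than ℓ and ẽ ∨ g. Then q is nonsmooth at g. The perspectivity from ẽ shows that r is nonsmooth at h.

So r has at most one smooth point. This is impossible, because smooth points are dense in the boundary of a convex body.

*Step 4: the boundary is a quadric.* In any projective plane, the projectivities of a line act 3-transitively on its points. So the linear automorphisms of C_p act 3-transitively on its extreme rays.

Fix a point g of p, with supporting functional α. By smoothness at g, the slice C_p ∩ {α = 1} is the epigraph, in the direction g, of an everywhere finite, strictly convex function h. After rescaling to preserve α, the stabilizer of the ray of g acts affinely on this slice and transitively on the graph.

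By Alexandrov's theorem, h has a second-order Taylor expansion at some point. By transitivity, it has one at every point. The quadratic terms cannot all vanish, since a continuous function of one variable with vanishing second symmetric derivative is affine (Schwarz's theorem). Choose coordinates at a point of the graph so that

$$h(w)=Q(w)+o(|w|^2),\qquad Q\ne0 .$$

The automorphisms that also fix this point have the form (w,t) ↦ (Lw, ct). They satisfy h(Lw) = c·h(w), and hence Q(Lw) = c·Q(w). They act transitively on {w ≠ 0}. So Q/h is a nonzero constant, and h is a positive definite quadratic form. Thus C_p is a Lorentz cone. ∎

### 4.4 Conclusion

Let n ≥ 3. A Lorentz cone is homogeneous, so for each line p the order-unit space (A_p, p) is a spin factor. In a spin factor, each atom has a unique state that is certain of it, and the resulting transition probabilities are symmetric.

For each atom e, choose a state δ_e with δ_e(e) = 1. Restricting to A_{e∨f} gives δ_e(f) = δ_f(e). By the Remark in §2, A is a Euclidean Jordan algebra whose cone of squares is A₊. It is simple because its event lattice is irreducible. This proves (1) ⇒ (3). ∎

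**Proof of the Corollary.** The automorphism group is a compact Lie group, and the supports s_ω form one orbit. So they are all atoms, the set of atoms is closed, and Theorem 1 applies.

Let K₀ be a smooth summand of dimension at least 2. For an invariant Euclidean metric, its extreme points form a compact submanifold of a sphere in the affine hull of K₀. Take the centre of that sphere as origin.

Suppose the submanifold has positive codimension in the sphere. At one of its points ω, choose v ≠ 0 tangent to the sphere and normal to the submanifold. For extreme points σ,

$$\langle v,\sigma-\omega\rangle=O(|\sigma-\omega|^2),\qquad\langle\omega,\sigma-\omega\rangle=-\tfrac12|\sigma-\omega|^2 .$$

So ω + εv is an outer normal to K₀ at ω for all small ε, contradicting smoothness. Hence the submanifold is the whole sphere. Then K₀ is a ball, which is the state space of a spin factor. ∎

## 5. Proof of Theorem 4

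Using Greechie diagrams to impose linear constraints on states goes back to Greechie [Gr] and Shultz [Sh]. The difficulty here is to do so while keeping a conditional state under every event, including the newly added ones.

### 5.1 Stages

A *diagram* is a set X of atoms covered by *blocks* of size 3 or 4. Two blocks share at most one atom, and there are no loops of three or four blocks.

By Greechie's loop lemma [Gr], pasting the power sets of the blocks gives an orthomodular lattice. Its states are the nonnegative functions on X with sum 1 on each block. Let N(z) be the set of atoms other than z that share a block with z. An event other than 0 and 1 has one of two forms:

- z′ for an atom z, and then the atoms below it form N(z);
- the sum of a subset J of a block that omits at least two of its atoms, and then the atoms below it form J.

A *stage* consists of the following data:

- a finite diagram X;
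- a polytope K, regarded as the base of a cone, with an affine map from K to the states on X (we write μ(y) for the values, extended linearly);
- a vertex δ_x of K with δ_x(x) = 1 for each x ∈ X (other vertices are allowed);
- a linear map U_z preserving the cone, for each z ∈ X.

We require two conditions.

**(S1)** A vertex vanishes at y only if it is δ_x with x ∈ N(y).

**(S2)** (U_zμ)(z) = 0. For y ∈ N(z), we have (U_zμ)(y) = μ(y) and U_zδ_y = δ_y.

By (S1), for each event p ≠ 1,

$$\{\mu\in K:\mu(p)=1\}=\operatorname{conv}\{\delta_x:x\le p\}.\tag{5}$$

So U_z fixes the face {z = 0} and is idempotent. Let c_z be the barycentre of the δ_x with x ∈ N(z). No atom other than z is orthogonal to all of N(z). Hence 0 < c_z(y) < 1 for all y ≠ z.

An *extension* of a stage is a stage obtained by adding blocks, with one new, linearly independent vertex δ_x for each new atom x. All old data are retained. We require each new vertex to agree on the old atoms with some point of K.

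The maps U_z can be prescribed separately at each new vertex. So, to obtain (S2), it is enough to define U_z suitably on K and to check the following.

**(E)** For each atom z, every new vertex agrees on N(z) with a nonnegative combination of the δ_y with y ∈ N(z).

**Lemma 4.** *Given atoms z, w and an integer n ≥ 1, there is an extension that adds n blocks of size 3 through z and has the following property. Two points of the new face {z = 0} that agree on N(z) differ at w by at most 4/n.*

*Proof.* Add blocks {z, fᵢ, gᵢ} for i = 1,…,n. For μ ∈ K put

$$\mu(f_i)=\tfrac13\big(1-\mu(z)+(U_z\mu)(w)\big),\qquad\mu(g_i)=1-\mu(z)-\mu(f_i).$$

Both values are at least (1 − μ(z))/3. Let δ_{fᵢ} and δ_{gᵢ} agree with c_z outside {fᵢ, gᵢ}. Then (S1) holds.

Since U_z is idempotent, it preserves the new values. Put U_{fᵢ}μ = μ(z)δ_z + μ(gᵢ)δ_{gᵢ}, and define U_{gᵢ} likewise. Condition (E) is trivial for z. For an old atom y ≠ z, it is witnessed by U_y c_z.

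At each vertex of the new face {z = 0}, the quantities 3μ(fᵢ) − 1 − μ(w) vanish for all but at most one i. They are bounded by 2 in absolute value. So on this face, μ(w) is within 2/n of the average of the numbers 3μ(fᵢ) − 1. ∎

### 5.2 Forcing an inequality

**Lemma 5.** *Suppose the diagram has a block of size 4. Let f be an affine function of the atoms, with rational coefficients, such that 0 < f < 1 on K. Then there is an extension on whose diagram every state satisfies 0 ≤ f ≤ 1.*

*Proof.* By Lemma 4, we may assume that every atom lies in a block of size 3.

Write ȳ = y − 1/3 for the *centred value*. On states, −ȳ is a sum of two centred atoms, and the constant −1/3 is the sum of the centred atoms of a 4-block. Clearing denominators gives an identity on states,

$$M\bar f+\bar a_1+\dots+\bar a_{T-M}=0,\tag{6}$$

where the aᵢ are old atoms, possibly repeated. Tripling it, we may assume that M ≥ 2 and that 3 divides T. Denote the T summands, which include M copies of f̄, by γ₁,…,γ_T.

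Choose η > 0 with 2η ≤ f ≤ 1 − 2η on K. Then choose integers R ≥ 10 and d ≥ 5R with

$$15\cdot2^{-R}<\eta,\qquad T\,2^{-d}\le2^{-R}.$$

**The graph.** We build a cubic graph with dangling edges. Its vertices will be blocks and its edges will be atoms. A *flow* is a function on the edges with sum zero at each vertex.

A *mixer* is a finite cubic tree with T dangling edges, all attached to the same class of its bipartition. One exists because 3 divides T: start from a single vertex, and repeatedly extend a dangling edge by two levels of binary branching. Values on the dangling edges extend to a flow exactly when their sum is zero. Each inner value is then a partial sum, up to sign.

Take T binary trees. Each has a dangling *root* edge of depth 0, and 2^r edges of depth r for r ≤ d. Take also 2^d mixers. Identify the j-th edge of depth d in tree t with the t-th dangling edge of mixer j. Assign depth d to the inner mixer edges, and call an edge *deep* if its depth is at least R. Call the resulting graph Γ.

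The root values of any flow on Γ sum to zero. Conversely, by (6), each μ ∈ K gives a *base flow* with value (−½)^r γ_t(μ) at depth r in tree t. It is affine in μ, and its absolute value on deep edges is at most 2^{−R}.

Call the M trees that carry f̄ *free*, and the others *old*. From any directed deep edge there is a non-backtracking path to a free root that uses only deep edges and edges of free trees. It is found by these rules:

- if it starts inside a mixer, leave by any exit ahead;
- when heading up a free tree, climb to the root;
- when heading up an old tree, turn down at the next vertex;
- when heading down, descend to a mixer and leave it through a different free tree, which is possible because M ≥ 2.

Fix one such path for each directed deep edge.

Since free groups are residually finite, Γ has finite covers of arbitrarily large girth. Take a cover Γ̃ whose girth exceeds 10(d + Λ), where Λ bounds the lengths of the fixed paths. Pull back the depths and the base flows. Identify each root of an old tree with its atom aᵢ. All other edges become new atoms. Every new loop is long, so the result is a diagram.

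For any state on this diagram, averaging the centred values over the fibres of the cover gives a flow on Γ. By (6), f is then the average of the values of the free roots. Hence 0 ≤ f ≤ 1. It remains to make the diagram into a stage.

**The old points.** Extend each μ ∈ K by using its base flow as the centred values. A new atom gets the value zero only if it is adjacent to an old root of value 1. So (S1) holds for the old vertices.

For an old atom z, each new neighbour has value (1 − μ(z))/2. So the old U_z still satisfies (S2). A free root z lies in only one block, so we can put U_zμ = Σ_{y∈N(z)} μ(y)δ_y, and (E) is automatic.

Now let z be a new atom in two blocks {z,h,k} and {z,l,m}. We will arrange that δ_h, δ_k, δ_l, δ_m take the values

$$(1,0,\tfrac12,\tfrac12),\quad(0,1,\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12,1,0),\quad(\tfrac12,\tfrac12,0,1)\tag{7}$$

on (h,k,l,m). For an old root this already holds. A state μ agrees on N(z) with a nonnegative combination of these vectors exactly when

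$$|\mu(h)-\mu(k)|+|\mu(l)-\mu(m)|\le1-\mu(z).\tag{8}$$

If z has depth less than d, let l and m be its children. They have equal base values, and we put

$$U_z\mu=\mu(h)\delta_h+\mu(k)\delta_k\qquad(\mu\in K).$$

If z has depth d, all five values are close to 1/3, and we put

$$U_z\mu=\sum_{y\in N(z)}\Big(\mu(y)-\frac{1-\mu(z)}4\Big)\delta_y\qquad(\mu\in K).$$

These maps are positive and satisfy (S2) on K. In particular, base states satisfy (8).

If z lies in a free tree or has depth at least R − 1, more is true: its base value is at least η, and (8) holds with margin at least η. Indeed, at depth at least R − 1 all five values are within 2^{2−R} of 1/3. At smaller depth in a free tree, all values are at least η and the margin is 2 min(μ(h), μ(k)).

**The new vertices.** Fix a new atom x. Measure the distance between edges in Γ̃, adjacent edges being at distance 1. Put ρ = R if x has depth at least 2R, and ρ = 3R otherwise.

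In both cases, the edges at distance ρ − 1 or ρ from x are deep. The ball of radius ρ about x contains a root only in the second case. It then lies inside the binary tree of x.

On this ball define

$$\delta_x(y)=\tfrac13+\tfrac23\big(-\tfrac12\big)^{\operatorname{dist}(x,y)}.$$

This gives δ_x(x) = 1, the values (7), and the correct sums on the blocks inside the ball.

If the ball contains an old root a, put θ = δ_x(a) ∈ [0,½] and μ = θδ_a + (1 − θ)c_a. Otherwise let μ be any point of K that is positive on all old atoms. Outside the ball, start with the values of μ and its base flow.

At an edge y at distance ρ from x, the assigned value differs from the base value by some Δ_y with |Δ_y| ≤ 3·2^{−R}. Lift the fixed path y = y₀, y₁, y₂, … that leads away from x to a free root. Add (−1)^i Δ_y at yᵢ for each i ≥ 1.

By the girth condition these paths are disjoint and do not return to the ball. All block sums are now correct. At distance at least ρ − 1 from x, the values differ from the base values by at most 3·2^{−R}. They differ there only on deep edges or in free trees.

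It follows that δ_x is a state that vanishes exactly on N(x). Here we use that μ is less than 1 on every old atom, and is positive on every old atom except for a when θ = 0. So (S1) holds.

We check (E) in the three remaining cases.

- *z is new, lies in two blocks, and dist(x,z) < ρ.* Either z = x, or the two neighbours of z farther from x have equal values. So (8) holds.
- *z is new, lies in two blocks, and dist(x,z) ≥ ρ.* Either the five values in (8) are base values, or the margin η applies. In the latter case it absorbs their total change, which is at most 15·2^{−R}.
- *z is old.* If the ball contains no root identified with z, then δ_x agrees with U_zμ on N(z). Otherwise, let l and m be the children of that root. Both δ_l and δ_m agree with c_z on the rest of N(z). So δ_x agrees on N(z) with δ_x(l)δ_l + δ_x(m)δ_m. ∎

### 5.3 The limit

Start with two disjoint blocks {x₁,…,x₄} and {y₁,…,y₄}. Let each δ_x be uniform on the block not containing x. Let K₀ be the join of these eight independent vertices with a square. The vertices μ_{αβ} of the square, for α, β = ±1, have

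$$\mu_{\alpha\beta}(x_1)=\tfrac12+\tfrac25\alpha,\qquad\mu_{\alpha\beta}(y_1)=\tfrac12+\tfrac25\beta,$$

with the remaining mass of each block spread evenly. Put U_zμ = Σ_{y∈N(z)} μ(y)δ_y. This is a stage.

Build successive extensions (X_j, K_j). Each stage presents countably many instances of Lemmas 4 and 5. An instance stays applicable later, because extensions do not change the image of the polytope on the old atoms. So we can arrange that every instance is eventually carried out.

Let E be the lattice of the diagram X = ⋃X_j. Every point of every K_j defines a state on E.

*Every state μ on E agrees on X_j with a point of K_j.* Otherwise, separation would give a rational f with 0 < f < 1 on K_j and f(μ) < 0. This contradicts Lemma 5.

**Conditioning on a sum p of a set J that omits at least two atoms of its block.** By (5) and the statement above, every state ν with ν(p) = 1 equals Σ_{y∈J} ν(y)δ_y. So the conditional state of μ exists, is unique, and equals Σ_{y∈J} μ(y)δ_y/μ(p).

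**Conditioning on z′.** Let μ(z′) > 0, and choose μ_j ∈ K_j agreeing with μ on X_j. For large j, the state U_zμ_j/μ(z′) vanishes at z and agrees with μ/μ(z′) on N(z) ∩ X_j. Any pointwise cluster point is a conditional state.

Two conditional states vanish at z and agree on N(z). By Lemma 4, they differ at each atom w by at most 4/n for every n. So they are equal, and (UC2) holds.

**Strong states.** By (5), δ_x(p) = 1 exactly when x ≤ p. Every event is a join of atoms. So the set of states is strong, and (UC1) holds.

**Interference.** Take μ = δ_{y₁}, w = y₁, p₁ = x₁, p₂ = x₂ and p₃ = x₃ + x₄. The initial maps U_z have been retained throughout. So μ(p_J)μ(w|p_J) = μ(p_J)/4 for every proper subset J. Therefore

$$I_3=1-\tfrac24+\tfrac14=\tfrac34 .$$

**No Jordan structure.** Suppose that the order-unit space of E is a JB algebra. Put s = 2x₁ − 1 and t = 2y₁ − 1. Both have norm at most 1.

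All extensions were affine on K₀. So the relation

$$\mu_0:=\tfrac12(\mu_{++}+\mu_{--})=\tfrac12(\mu_{+-}+\mu_{-+})$$

holds between states on E, and hence between positive functionals on the algebra. Apply the inequality μ(a²) ≥ μ(a)² to the two decompositions of μ₀. This gives

$$\mu_0\big((s+t)^2\big)+\mu_0\big((s-t)^2\big)\ge2\,(8/5)^2>4 .$$

But (s + t)² + (s − t)² = 2s² + 2t² ≤ 4. This contradiction completes the proof. ∎
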